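\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\tK}{\widetilde K}
\newcommand{\tJ}{\widetilde J}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\baselineskip=16pt

\title[Complexifications of transitive operators]
  {The complexification of a transitive operator\\
   need not have a minimal invariant subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We construct an operator $T$ on a real Hilbert space which has no
  non-trivial closed invariant subspace, and whose complexification
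  $T_\C$ has no minimal non-zero closed invariant subspace. More
  precisely, the invariant subspaces of $T_\C$ form two conjugate
  chains which meet only at their ends, and the order type of these
  chains can be that of any closed subset of $[0,1]$ containing $0$
  and $1$. All the non-trivial invariant subspaces of $T_\C$ are graphs
  of unbounded operators.
\end{abstract}

\maketitle

Throughout, subspaces are closed and operators are bounded unless we
say otherwise. An operator is called transitive if its only invariant
subspaces are $\{0\}$ and the whole space. We write $X_\C=X+iX$ and
$T_\C$ for the complexifications of a real space $X$ and of an operator
$T$ on it, and $\overline M$ for the complex conjugate of a set
$M\subseteq X_\C$.

Transitive operators on infinite dimensional Banach spaces were first
constructed by P.~Enflo and C.~J.~Read (see~\cite{E,R}). An example on
Hilbert space was recently given in~\cite{Cl}; see also~\cite{B,Tao}.
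Suppose that $T$ is transitive on a real space $X$. What can be said
about $T_\C$? In finite dimensions either $T_\C$ is transitive, or
$X_\C$ is the direct sum of two conjugate minimal invariant subspaces.
For Banach spaces the problem was taken up by Y.~A.~Abramovich,
C.~D.~Aliprantis, G.~Sirotkin, and V.~G.~Troitsky in~\cite{AAST}. They
showed that every non-trivial invariant subspace of $T_\C$ is the graph
$\{x+iSx\}$ of a closed, densely defined operator $S$ which commutes
with $T$ and satisfies $S^2=-I$, and they conjectured that there are no
such subspaces. C.~Badea~\cite{B} disproved this conjecture. In his
counterexamples $S$ is bounded and $T_\C$ has exactly four invariant
subspaces, just as in finite dimensions. This leaves the question of
whether $T_\C$ must always have a minimal non-zero invariant subspace;
see the discussion of the questions of~\cite{AAST}
in~\cite[Section~4]{B}. We show that it need not, even on Hilbert space.

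\begin{theorem} \label{t:main}
  Let $C$ be a closed subset of $[0,1]$ containing $0$ and $1$, and let
  $H$ be a real separable infinite dimensional Hilbert space. There are
  a transitive quasinilpotent operator $T$ on $H$ and a strictly
  increasing family $(M_s)_{s\in C}$ of subspaces of $H_\C$, with
  $M_0=\{0\}$ and $M_1=H_\C$, such that
  \begin{enumerate}
    \item[(i)] the invariant subspaces of $T_\C$ are exactly the
      subspaces $M_s$ and $\overline{M_s}$ for $s\in C$;
    \item[(ii)] $M_r\cap\overline{M_s}=\{0\}$ whenever $r,s<1$;
    \item[(iii)] if $0<s<1$, then $M_s$ is the graph of an unbounded
      operator.
  \end{enumerate}
\end{theorem}

For $C=[0,1]$ there is a third invariant subspace of $T_\C$ strictly
between any two distinct nested ones. Thus $T_\C$ has no minimal
non-zero invariant subspace, no maximal proper one, and indeed no
non-zero transitive subquotient. For $C=\{0,\frac12,1\}$ we see that
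even a minimal non-trivial invariant subspace need not be the graph of
a bounded operator.

As in~\cite{Cl}, the operator will be a limit of nilpotent Jordan cells,
each of which couples two copies of the preceding one. The limit space
and the averaging argument in Lemma~\ref{l:pairs} come from that
construction, and we follow its presentation in~\cite[Section~2]{B}.
Lemma~\ref{l:join} is a generalization of the joining of chains
in~\cite[Lemma~2.4]{B}. Some finite lattices of invariant subspaces on
complex Hilbert space were derived from~\cite{Cl} by Tomar
(see~\cite[Section~1.1]{Tao}). The new feature here is that the cells
carry complex structures which are very far from being orthogonal. This
allows a subspace to be almost orthogonal to everything constructed
before it, while its sum with its conjugate almost contains everything
constructed before it. No result of these papers is used without proof.

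Section~\ref{s:blocks} contains three lemmas on matrices, and
Section~\ref{s:step} combines them into the inductive step. In
Section~\ref{s:limit} we define $T$ and find the invariant subspaces of
$T_\C$. The corresponding closed operators are considered in
Section~\ref{s:graphs}.

\section{Jordan cells with a complex structure}
\label{s:blocks}

In this section and the next, a space means a finite dimensional real
Hilbert space, and $\oplus$ denotes an orthogonal sum. Complexifications
are normed by $\norm{x+iy}^2=\norm x^2+\norm y^2$. Except in the case of
$T$, we use the same letter for an operator and for its
complexification; the two have the same norm.

A complex structure on a space $K$ is an operator $J$ with $J^2=-I$. We
do not assume that $J$ is orthogonal. It makes $K$ into a complex vector
space, whose subspaces and linear maps we call $J$-subspaces and
$J$-linear maps. For a $J$-subspace $E$ put
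\[
  E^\pm=\{v\in E_\C : Jv=\pm iv\}.
\]
Then $E^-=\overline{E^+}$, and $E_\C$ is the algebraic direct sum of
$E^+$ and $E^-$. The corresponding projections are
$\Pi^\pm=\frac12(I\mp iJ)$. Their norms are at most $\norm J$, because
$\norm J\ge1$. Note that $\Pi^\pm$ maps the real space $E$ bijectively
onto $E^\pm$.

By a \emph{block} we mean a triple $(K,J,t)$, where $K\ne\{0\}$ and $t$
is a nilpotent $J$-linear operator which, as a complex operator,
consists of a single Jordan cell. The $t$-invariant $J$-subspaces are
then the subspaces $t^kK$, $k\ge0$. Hence any two of them, say $E$ and
$D$, satisfy
\begin{equation} \label{e:chain}
  E\subseteq D\quad\text{or}\quad D\subseteq tE.
\end{equation}
Let $\A$ be the set of all operators of norm at most one in the real
linear span of the operators $t^k$ and $Jt^k$, $k\ge1$. For blocks
$(K',J',t')$ and $(K_n,J_n,t_n)$ we denote this set by $\A'$ and $\A_n$.

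\begin{lemma} \label{l:zero}
  Let $(K,J,t)$ be a block, and let $v,w\in K_\C$ satisfy
  $\ip{Av}{w}=0$ for all $A\in\A$. Then there are $t$-invariant
  $J$-subspaces $E$ and $G$ such that $v\in E^++G^-$ and
  $w\perp(tE)^++(tG)^-$.
\end{lemma}

\begin{proof}
  Since $t^k\Pi^\pm$ is a complex linear combination of $t^k$ and
  $Jt^k$, we have $w\perp t^k\Pi^\pm v$ for $k\ge1$. Write
  $\Pi^+v=\Pi^+x$ with $x\in K$, and let $E$ be the $J$-subspace
  spanned by $x,tx,t^2x,\dots$. Then $\Pi^+v\in E^+$, and $(tE)^+$ is
  spanned by the vectors $t^k\Pi^+v$ with $k\ge1$. We obtain $G$ from
  $\Pi^-v$ in the same way.
\end{proof}

The next lemma approximates commuting nilpotent matrices by real
polynomials in one Jordan cell. It also keeps a prescribed chain of
invariant subspaces.

\begin{lemma} \label{l:join}
  Let $x_1,\dots,x_m$ be commuting nilpotent $J$-linear operators on a
  non-zero space $V$ with a complex structure $J$. Let
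  $\{0\}=V_0\subseteq\dots\subseteq V_\ell=V$ be $J$-subspaces
  invariant under all of them, and let $\delta>0$. Then there is a
  block $(V\oplus Z,\,J\oplus J_Z,\,u)$ such that
  \begin{enumerate}
    \item[(1)] for every $j$ there is a real polynomial $q_j$,
      divisible by $z^2$, with $\norm{q_j(u)-x_j\oplus0}\le\delta$;
    \item[(2)] there are $J_Z$-subspaces
      $\{0\}=Z_0\subseteq\dots\subseteq Z_\ell=Z$ for which every
      $V_k\oplus Z_k$ is $u$-invariant.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Regard $V$ as a complex space, and choose a basis $e_0,\dots,e_{d-1}$
  such that each $V_k$ is spanned by a final segment of it. Take
  $N\ge2$ with $x_j^N=0$ for all $j$. Every integer $n\ge0$ has a
  unique expansion
  \[
    n=\alpha_0+\alpha_1N+\dots+\alpha_mN^m+\beta N^{m+1},
    \qquad 0\le\alpha_j<N,\quad\beta\ge0.
  \]
  Let $U$ be a complex vector space with basis $g_n$,
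  $0\le n<dN^{m+1}$, and put $g_n=0$ for all larger $n$. For
  $1\le j\le m$ define $X_jg_n=g_{n+N^j}$ if $\alpha_j<N-1$, and
  $X_jg_n=0$ otherwise. These operators are nilpotent and commute.
  Define a complex linear map $\pi\colon U\to V$ by
  \[
    \pi g_n=
    \begin{cases}
      x_1^{\alpha_1}\cdots x_m^{\alpha_m}e_\beta & \text{if }\alpha_0=0,\\
      0 & \text{if }\alpha_0>0.
    \end{cases}
  \]
  Then $\pi X_j=x_j\pi$. Identify $e_\beta$ with $g_{\beta N^{m+1}}$, so
  that $\pi$ becomes a projection of $U$ onto $V$, and let $Z=\ker\pi$.
  Let $U_k$ be the span of those $g_n$ for which $e_\beta\in V_k$.
  These vectors form a final segment of the basis of $U$. Since
  $\pi U_k=V_k\subseteq U_k$, we have $U_k=V_k+Z_k$, where
  $Z_k=U_k\cap Z$.

  With respect to the decomposition $U=V+Z$,
  \[
    X_j=\begin{pmatrix}x_j&0\\ c_j&h_j\end{pmatrix},
  \]
  where the $h_j$ are commuting nilpotent operators on $Z$. Starting
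  from any Euclidean norm $\abs{\,\cdot\,}$ on $Z$, put
  \begin{equation} \label{e:renorm}
    \norm y^2=\lambda\sum_{k_1,\dots,k_m\ge0}
    (3/\delta)^{2(k_1+\dots+k_m)}\,
    \abs{h_1^{k_1}\cdots h_m^{k_m}y}^2.
  \end{equation}
  The sum is finite. For every $\lambda>0$ it defines a Euclidean norm
  in which $\norm{h_j}\le\delta/3$. We take $\lambda$ so small that
  also $\norm{c_j}\le\delta/3$, and we declare $V$ and $Z$ to be
  orthogonal. Then $\norm{X_j-x_j\oplus0}\le2\delta/3$.

  Now put $\sigma(n)=\alpha_0+\dots+\alpha_m+\beta$, and for $\eta>0$
  consider the weighted shift
  \[
    ug_n=\eta^{\sigma(n)+1-\sigma(n+1)}g_{n+1}.
  \]
  It is a single nilpotent Jordan cell and leaves every $U_k$
  invariant. For $q_j(z)=\eta^{1-N^j}z^{N^j}$ we get
  \[
    q_j(u)g_n=\eta^{\sigma(n)+1-\sigma(n+N^j)}g_{n+N^j}.
  \]
  The exponent of $\eta$ is zero if $\alpha_j<N-1$. Otherwise the
  addition of $N^j$ to $n$ produces a carry, and the exponent is
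  positive. Therefore $q_j(u)\to X_j$ as $\eta\to0$, and it remains to
  take $\eta$ small enough.
\end{proof}

Our third lemma produces the subspaces which are almost orthogonal to
$K_\C$ and yet, together with their conjugates, almost contain it.

\begin{lemma} \label{l:twist}
  Let $(K,J,t)$ be a block and $0<\delta<1$. There are a space
  $\tK=K\oplus K^\perp$, a complex structure $\tJ$ on $\tK$ extending
  $J$, commuting nilpotent $\tJ$-linear operators $y_1$ and $y_2$
  extending $t$ and $Jt$, and a $\tJ$-subspace $B$ invariant under $y_1$
  and $y_2$, such that $B\cap K=\{0\}$ and
  \begin{enumerate}
    \item[(1)] $\norm{y_1-t\oplus0}\le\delta$ and
      $\norm{y_2-Jt\oplus0}\le\delta$;
    \item[(2)] $\dist(a,B_\C)\le\delta\norm a$ and
      $\dist(a,\tK^+)\le\delta\norm a$ for every $a\in K_\C$;
    \item[(3)] for every $J$-subspace $E\subseteq K$ and every
      $a\in K_\C$, the orthogonal projections of $a$ onto $E^+$ and
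      onto $(E+B)^+$ differ by at most $\delta\norm a$;
    \item[(4)] $B^+$ contains a unit vector whose real part has norm at
      most $2\delta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  As in~\eqref{e:renorm}, there is a Euclidean norm on $K$ in which $t$
  and $Jt$ have norm at most $\delta$. Let $\norm{\cdot}_1$ and
  $\norm{\cdot}_2$ be multiples of it such that
  \[
    \norm a_1\ge\norm a/\delta\quad\text{and}\quad
    \norm a_2\le\delta\norm a/\norm J.
  \]
  These inequalities persist on $K_\C$. Let $\tK=K^4$, with
  \[
    \norm{(a,b,c,d)}^2=\norm a^2+\norm b_1^2+\norm c_2^2+\norm d_2^2,
  \]
  and identify $K$ with the first summand. Let $y_1$ and $y_2$ act as
  $t$ and $Jt$, respectively, in each coordinate. Then (1) holds.

  The space $\tK$ is the algebraic direct sum of $K$ and the subspaces
  \[
    B=\{(a,b,a,0):a,b\in K\}\quad\text{and}\quad
    B'=\{(a,0,0,a):a\in K\}.
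  \]
  Define $\tJ$ to be $J$ on $K$, and put
  \[
    \tJ(a,b,a,0)=(b,-a,b,0),\qquad \tJ(a,0,0,a)=(-Ja,0,0,-Ja).
  \]
  This is a complex structure which commutes with $y_1$ and $y_2$, and
  \[
    B^+=\{(b,ib,b,0):b\in K_\C\},\qquad
    (B')^+=\{(b,0,0,b):b\in K^-\}.
  \]
  For $a\in K_\C$ we have $(a,0,a,0)\in B_\C$ and
  $(a,0,0,\Pi^-a)\in K^++(B')^+$, which gives (2).

  Both projections in (3) fix $E^+$, so we may assume that
  $a\perp E^+$. An element of $(E+B)^+$ has the form $y=(e+b,ib,b,0)$
  with $e\in E^+$ and $b\in K_\C$, and then
  \[
    \abs{\ip ay}=\abs{\ip ab}\le\delta\norm a\norm b_1
    \le\delta\norm a\norm y.
  \]
  This proves (3). Finally, for $0\ne b\in K$ the vector $(b,ib,b,0)$
  has norm at least $\norm b/\delta$, while its real part has norm at
  most $2\norm b$. This proves (4).
\end{proof}

\section{From one block to the next}
\label{s:step}

Let $F$ be a finite set with $\{0,1\}\subseteq F\subseteq[0,1]$. We say
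that a block $(K,J,t)$ is \emph{marked by $F$} if we are given a
strictly increasing family $(K(s))_{s\in F}$ of $t$-invariant
$J$-subspaces with $K(0)=\{0\}$ and $K(1)=K$. For $s<1$ let $P(s)$ be
the orthogonal projection of $K_\C$ onto $K(s)^+$. For $s=1$ we put
$P(1)=I$ instead. If $P$ is an orthogonal projection, then
$\overline P$ denotes the orthogonal projection onto the conjugate of
its range.

\begin{proposition} \label{p:step}
  Let $(K,J,t)$ be a block marked by $F$, and let $\varepsilon>0$. Let
  $F'$ be obtained from $F$ by adding at most one point between any two
  consecutive points. Then there are a block $(K',J',t')$ marked by
  $F'$, with $K'=K\oplus K\oplus Y$, and a number $\mu>0$ with the
  following properties.
  \begin{enumerate}
    \item[(a)] $\norm{t'-t\oplus t\oplus0}\le\varepsilon$.
    \item[(b)] For all $A_1,A_2\in\A$ there is a real polynomial $q$
      such that $q(0)=0$, $\norm{q(t')}\le1$, and
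      $\norm{q(t')-A_1\oplus A_2\oplus0}\le\varepsilon$.
    \item[(c)] Let $p\in F'$, and let $r\le p$ and $s\ge p$ be the
      nearest points of $F$, so that $r=s=p$ if $p\in F$. Then for all
      $a,b\in K_\C$,
      \[
        \norm{P'(p)(a,b,0)-(P(r)a,P(s)b,0)}\le\varepsilon\norm{(a,b,0)}.
      \]
    \item[(d)] Suppose that $v=(v_1,v_2,v_3)$ and $w=(w_1,w_2,w_3)$ in
      $K'_\C$ have norm at most $2$, and that $\abs{\ip{Av}{w}}\le\mu$
      for all $A\in\A'$. Then one of the projections $Q=P(s)$ or
      $Q=\overline{P(s)}$, $s\in F$, satisfies
      $\norm{(I-Q)v_1}\le\varepsilon$ and $\norm{Qw_2}\le\varepsilon$.
    \item[(e)] For every $s\in F\setminus\{0\}$ there is a unit vector
      in $K'(s)^+$ whose real part has norm at most $\varepsilon$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $0<\delta<\min\{1,\varepsilon/5\}$; one more restriction on
  $\delta$ will appear in the proof of (b). Apply Lemma~\ref{l:twist},
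  and for $s\in F$ put
  \[
    \tK(0)=\{0\},\qquad \tK(s)=K(s)+B\quad(0<s<1),\qquad \tK(1)=\tK.
  \]
  This is a strictly increasing family of $\tJ$-subspaces invariant
  under $y_1$ and $y_2$. Write $P_W$ for the orthogonal projection onto
  a subspace $W$ of $\tK_\C$. Parts (2) and (3) of Lemma~\ref{l:twist}
  show that
  \begin{equation} \label{e:close}
    \norm{P_{\tK(s)^+}a-P(s)a}\le\delta\norm a
    \qquad(s\in F,\ a\in K_\C).
  \end{equation}

  Next, apply Lemma~\ref{l:join} to $V=\tK\oplus\tK$ with the complex
  structure $\tJ\oplus\tJ$, to the operators
  \[
    x_1=y_1\oplus0,\quad x_2=y_2\oplus0,\quad
    x_3=0\oplus y_1,\quad x_4=0\oplus y_2,
  \]
  and to the chain of all subspaces $\tK(r)\oplus\tK(s)$, where either
  $r=s\in F$, or $r<s$ are consecutive points of $F$. We obtain a block
  $(K',J',u)$ with $K'=\tK\oplus\tK\oplus Z$ and
  $J'=\tJ\oplus\tJ\oplus J_Z$, polynomials $q_1,\dots,q_4$, and a
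  strictly increasing chain of $u$-invariant $J'$-subspaces
  \[
    D(r,s)=\tK(r)\oplus\tK(s)\oplus Z(r,s).
  \]
  Collecting $Z$ and the two copies of $K^\perp$ into one space $Y$, we
  can also write $K'=K\oplus K\oplus Y$. Put
  \[
    t'=q_1(u)+q_3(u)+\theta u,
  \]
  where $\theta>0$ and $\theta\norm u\le\delta$. Then
  $\norm{t'-t\oplus t\oplus0}\le5\delta$, so (a) holds. The real
  polynomial $q_1(z)+q_3(z)+\theta z$ has a simple zero at the origin.
  Inverting it as a formal power series, we see that $u$ is a real
  polynomial in $t'$ without constant term. Hence $(K',J',t')$ is a
  block, and $t'$ has the same invariant subspaces as $u$. We mark it
  by $K'(p)=D(r,s)$, with $p$, $r$, and $s$ as in (c). Since
  $D(r,s)^+=\tK(r)^+\oplus\tK(s)^+\oplus Z(r,s)^+$, property (c) for
  $p<1$ follows from~\eqref{e:close}, and for $p=1$ it is trivial.
  Property (e) follows from Lemma~\ref{l:twist}(4).

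  To prove (b), write each $A\in\A$ as $f_A(t,Jt)$, where $f_A$ is a
  real polynomial in two variables without constant term. Since $\A$ is
  a bounded subset of a finite dimensional space, the degrees and the
  coefficients of the $f_A$ can be bounded in terms of $(K,J,t)$ alone.
  The operator
  \[
    f_{A_1}\bigl(q_1(u),q_2(u)\bigr)+f_{A_2}\bigl(q_3(u),q_4(u)\bigr)
  \]
  is a real polynomial in $t'$ without constant term. The operators
  $q_1(u),\dots,q_4(u)$ are within $2\delta$ of $t\oplus0\oplus0$,
  $Jt\oplus0\oplus0$, $0\oplus t\oplus0$, and $0\oplus Jt\oplus0$,
  respectively. So, if $\delta$ is small enough in terms of $(K,J,t)$
  and $\varepsilon$, the displayed operator is within $\varepsilon/2$
  of $A_1\oplus A_2\oplus0$ for all $A_1,A_2\in\A$. Dividing it by
  $1+\varepsilon/2$ gives (b).

  It remains to prove (d). Here we use the decomposition
  $K'=\tK\oplus\tK\oplus Z$. For a $t'$-invariant $J'$-subspace $E$,
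  let $s(E)$ be the least $s\in F$ such that the first components of
  all the vectors of $E$ lie in $\tK(s)$. We claim that
  \begin{equation} \label{e:sandwich}
    \{0\}\oplus\tK(s(E))\oplus\{0\}\subseteq t'E.
  \end{equation}
  This is clear if $s(E)=0$. Otherwise let $r$ be the point of $F$
  preceding $s(E)$. Then $E\not\subseteq D(r,s(E))$, so
  $D(r,s(E))\subseteq t'E$ by~\eqref{e:chain}, and the claim follows.

  Suppose first that $\ip{Av}{w}=0$ for all $A\in\A'$. Take $E$ and $G$
  from Lemma~\ref{l:zero}, and put
  \[
    W=\tK(s(E))^++\tK(s(G))^-\subseteq\tK_\C.
  \]
  The first component $\tilde v\in\tK_\C$ of $v$ belongs to $W$. The
  second component $\tilde w\in\tK_\C$ of $w$ is orthogonal to $W$,
  by~\eqref{e:sandwich}. Moreover, one of the projections $Q$ listed in
  (d) satisfies
  \[
    \norm{P_Wa-Qa}\le\delta\norm a\qquad(a\in K_\C).
  \]
  Indeed, by~\eqref{e:close} we can take $Q=P(s(E))$ if $s(G)=0$, and
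  $Q=\overline{P(s(G))}$ if $s(E)=0$. In the remaining case
  $W\supseteq B^++B^-=B_\C$, and we can take $Q=P(1)=I$ by
  Lemma~\ref{l:twist}(2). Now $v_1$ and $w_2$ are the orthogonal
  projections of $\tilde v$ and $\tilde w$ onto $K_\C$, so for
  $a\in K_\C$ we have
  \[
    \ip{(I-Q)v_1}{a}=\ip{\tilde v}{P_Wa-Qa},\qquad
    \ip{Qw_2}{a}=\ip{\tilde w}{Qa-P_Wa}.
  \]
  Thus $\norm{(I-Q)v_1}$ and $\norm{Qw_2}$ are at most
  $2\delta<\varepsilon$.

  Finally, consider the pairs $(v,w)$ of vectors of norm at most $2$
  such that $\max\{\norm{(I-Q)v_1},\norm{Qw_2}\}\ge\varepsilon$ for
  every $Q$ listed in (d). They form a compact set, and we have just
  shown that the continuous function $\max_{A\in\A'}\abs{\ip{Av}{w}}$
  does not vanish on it. Any $\mu>0$ which is smaller than all the
  values of this function on that set satisfies (d).
\end{proof}

\section{The operator $T$ and the invariant subspaces of $T_\C$}
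\label{s:limit}

Fix $C$ as in Theorem~\ref{t:main}. Choose an at most countable dense
subset $F_\infty$ of $C$ which contains $0$, $1$, and the endpoints of
all the components of $[0,1]\setminus C$. Note that
\begin{equation} \label{e:sep}
  \text{if $r<s$ are in $C$, then $[r,s]$ contains at least two points
  of $F_\infty$.}
\end{equation}
Enumerate $F_\infty$ and let $F_0=\{0,1\}$. To obtain $F_{n+1}$ from
$F_n$, add the first point of $F_\infty$ in each open interval between
consecutive points of $F_n$ which meets $C$. Then
$\bigcup_nF_n=F_\infty$.

Let $K_0=\mathbb R^2$, let $J_0$ be a rotation through a right angle,
and let $t_0=0$. This block is marked by $F_0$. Given a block
$(K_n,J_n,t_n)$ marked by $F_n$, we apply Proposition~\ref{p:step} with
$F'=F_{n+1}$ and $\varepsilon=\varepsilon_n$ to get the next block and a
number $\mu_{n+1}$.

The numbers $\varepsilon_n$ are chosen as follows. Let $d_n$ be the
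complex dimension of $K_n$. Let $\mathcal Q_n$ consist of $z^{d_n}$ and
of all real polynomials $q$ of degree less than $d_n$ with $q(0)=0$ and
$\norm{q(t_n)}\le1$. Their coefficients are uniformly bounded, because
$t_n,\dots,t_n^{d_n-1}$ are linearly independent. We put
$\varepsilon_0=1/8$, and for $n\ge1$ we take $\varepsilon_n>0$ so small
that
\begin{equation} \label{e:eps}
  \varepsilon_n\le\varepsilon_{n-1}/2,\qquad
  12\varepsilon_n\le\mu_n,\qquad
  \varepsilon_n\norm{J_n}\le1/n,
\end{equation}
and that $\norm{q(X)-q(X')}\le n^{-d_n}$ whenever $q\in\mathcal Q_n$ and
$X$, $X'$ are contractions with $\norm{X-X'}\le2\varepsilon_n$.

Identify $K_n$ with a subspace of $K_{n+1}$ by means of the isometry
$a\mapsto(a,a,0)/\sqrt2$, and let $H$ be the completion of
$\bigcup_nK_n$. It is a real separable infinite dimensional Hilbert
space. An operator $A$ on $K_n$ extends to the operator
$A\oplus A\oplus0$ on $K_{n+1}$. Repeating this, we get an operator
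$\widehat A$ on $H$. The map $A\mapsto\widehat A$ is linear and
isometric, and it preserves products and adjoints. In particular, $K_n$
reduces $\widehat A$.

By (a), the operators $\widehat{t_n}$ are contractions and converge in
norm to an operator $T$, with
$\norm{T-\widehat{t_n}}\le2\varepsilon_n$. Therefore
\begin{equation} \label{e:transfer}
  \norm{q(T)-\widehat{q(t_n)}}\le n^{-d_n}
  \qquad(n\ge1,\ q\in\mathcal Q_n).
\end{equation}
Taking $q=z^{d_n}$, we see that $T$ is quasinilpotent.

Next we define the subspaces $M_s$. Extend the projections $P_n(s)$ of
the $n$-th block by zero to $H_\C$. If $s\in F_n$ and $a\in(K_n)_\C$,
then $\norm{P_{n+1}(s)a-P_n(s)a}\le\varepsilon_n\norm a$ by (c). Hence
for every $s\in F_\infty$ the projections $P_n(s)$ converge strongly to
an orthogonal projection $P_s$, and
\begin{equation} \label{e:proj}
  \norm{P_sa-P_n(s)a}\le2\varepsilon_n\norm a
  \qquad\bigl(s\in F_n,\ a\in(K_n)_\C\bigr).
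\end{equation}
The family $(P_s)$ is increasing, $P_0=0$, and $P_1=I$. It is strictly
increasing: if $r<s$ are in $F_n$ and $a$ is a unit vector in the range
of $P_n(s)-P_n(r)$, then $\norm{P_sa-P_ra}\ge1-4\varepsilon_n>0$. Passing
to the limit in $(I-P_n(s))\,\widehat{t_n}\,P_n(s)=0$, we see that the
range of $P_s$ is invariant under $T_\C$.

Suppose that $r_n<s_n$ are consecutive points of $F_n$, and that the
open intervals $(r_n,s_n)$ are nested and all meet $C$. We claim that
\begin{equation} \label{e:shrink}
  P_{s_n}-P_{r_n}\to0\quad\text{strongly.}
\end{equation}
Let $a$ be a unit vector in some $(K_m)_\C$, and put
$f(s)=\ip{P_sa}{a}$. For $n\ge m$ let $p$ be the point of $F_{n+1}$ in
$(r_n,s_n)$. It follows from (c) and~\eqref{e:proj} that
\[
  \bigl\lvert f(p)-\tfrac12\bigl(f(r_n)+f(s_n)\bigr)\bigr\rvert
  \le2\varepsilon_{n+1}+\varepsilon_n+2\varepsilon_n\le4\varepsilon_n.
\]
So the numbers $\Delta_n=f(s_n)-f(r_n)=\norm{(P_{s_n}-P_{r_n})a}^2$
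satisfy $\Delta_{n+1}\le\frac12\Delta_n+4\varepsilon_n$. They tend to
zero, which proves the claim.

Every $s\in C\setminus F_\infty$ lies in such a sequence of intervals,
and we define $P_s$ to be the common strong limit of $P_{r_n}$ and
$P_{s_n}$. For $s\in C$ let $M_s$ be the range of $P_s$. These subspaces
are invariant under $T_\C$, and they are strictly increasing
by~\eqref{e:sep}. Their conjugates are invariant too, since $T$ is real.

The map $s\mapsto P_s$ is strongly continuous on $C$. Indeed, if $s$ is
a limit of smaller points of $C$, then~\eqref{e:shrink} applies to the
intervals with $r_n<s\le s_n$, and monotonicity gives continuity from
the left. Continuity from the right is proved in the same way.
Consequently, the set
\[
  \mathcal P=\{P_s:s\in C\}\cup\{\overline{P_s}:s\in C\}
\]
is compact in the strong operator topology.

We can now verify (ii). By~\eqref{e:sep} and monotonicity, it suffices
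to show that $M_s\cap\overline{M_s}=\{0\}$ for $s\in F_\infty$, $s<1$.
Let $\xi$ belong to this intersection, and let $a\in(K_m)_\C$. For
$n\ge m$ with $s\in F_n$ write $a=a_1+a_2$, where $a_1=(\Pi^-)^*a$,
$a_2=(\Pi^+)^*a$, and $\Pi^\pm$ are the projections associated with
$J_n$. Then $a_1\perp K_n^+$ and $a_2\perp K_n^-$, so that
$P_n(s)a_1=\overline{P_n(s)}a_2=0$. By~\eqref{e:proj},
\[
  \abs{\ip\xi a}=\abs{\ip{\xi}{P_sa_1}+\ip{\xi}{\overline{P_s}a_2}}
  \le4\varepsilon_n\norm{J_n}\norm\xi\norm a.
\]
The right hand side tends to zero by~\eqref{e:eps}. Hence $\xi$ is
orthogonal to a dense set, and $\xi=0$.

The following lemma will show that $T_\C$ has no other invariant
subspaces.

\begin{lemma} \label{l:pairs}
  Let $\xi,\zeta\in H_\C$ be unit vectors such that
  $\ip{T_\C^k\xi}{\zeta}=0$ for all $k\ge1$. Then there is
  $Q\in\mathcal P$ with $Q\xi=\xi$ and $Q\zeta=0$.
\end{lemma}

\begin{proof}
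  Let $\xi_n$ and $\zeta_n$ be the orthogonal projections of $\xi$ and
  $\zeta$ onto $(K_n)_\C$. Given $0<\delta<1/2$, fix $n$ such that
  $\norm{\xi-\xi_n}$, $\norm{\zeta-\zeta_n}$, and $\varepsilon_n$ are
  at most $\delta$. Then fix $N>n+1$ such that
  $1/N+\norm{\xi-\xi_N}\le\varepsilon_{n+1}$.

  By construction, $K_N$ is the orthogonal sum of $L=2^{N-n-1}$ copies
  of $K_{n+1}$ and one more space. A vector $a\in K_{n+1}$, regarded as
  an element of $K_N$, has the component $a/\sqrt L$ in each copy. Let
  $v_j$ and $w_j$ be $\sqrt L$ times the components of $\xi_N$ and
  $\zeta_N$ in the $j$-th copy. Then
  \[
    \frac1L\sum_{j=1}^L
    \bigl(\norm{v_j-\xi_n}^2+\norm{w_j-\zeta_n}^2\bigr)
    \le\norm{\xi_N-\xi_n}^2+\norm{\zeta_N-\zeta_n}^2\le2\delta^2.
  \]
  Call $j$ good if $\norm{v_j-\xi_n}\le2\delta$ and
  $\norm{w_j-\zeta_n}\le2\delta$. At least half of the indices are
  good, and for them $v_j$ and $w_j$ have norm at most $2$.

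  Let $A_1,\dots,A_L\in\A_{n+1}$. The operator $q(t')$ produced by (b)
  belongs to $\A'$, so we can apply (b) repeatedly, merging the copies
  two at a time. This gives $q\in\mathcal Q_N$ such that the operator
  $A=q(t_N)$ satisfies $\norm A\le1$ and
  \[
    \norm{A-A_1\oplus\dots\oplus A_L\oplus0}
    \le\varepsilon_{n+1}+\dots+\varepsilon_{N-1}\le2\varepsilon_{n+1}.
  \]
  As $\ip{q(T_\C)\xi}{\zeta}=0$, it follows from~\eqref{e:transfer}
  that $\abs{\ip{\widehat A\xi}{\zeta}}\le1/N$. On the other hand,
  $K_N$ reduces $\widehat A$, so that
  \[
    \ip{\widehat A\xi}{\zeta}=\ip{A\xi_N}{\zeta_N}
    +\ip{\widehat A(\xi-\xi_N)}{\zeta-\zeta_N}.
  \]
  Combining these facts, we get
  \begin{equation} \label{e:average}
    \Bigl\lvert\frac1L\sum_{j=1}^L\ip{A_jv_j}{w_j}\Bigr\rvert
    \le2\varepsilon_{n+1}+\frac1N+\norm{\xi-\xi_N}
    \le3\varepsilon_{n+1}\le\frac{\mu_{n+1}}4.
  \end{equation}
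  Each $A_j$ may be replaced by $-A_j$, and for any complex numbers
  $z_j$ there is a choice of signs with
  $\abs{\sum\pm z_j}\ge\frac12\sum\abs{z_j}$. Hence~\eqref{e:average}
  implies that
  \[
    \frac1L\sum_{j=1}^L\,\max_{A\in\A_{n+1}}\abs{\ip{Av_j}{w_j}}
    \le\frac{\mu_{n+1}}2.
  \]
  So for some good $j$ this maximum is at most $\mu_{n+1}$.

  Apply (d) to this pair $v_j,w_j$, and let $Q_0$ be the resulting
  projection; it is $P_n(s)$ or $\overline{P_n(s)}$ for some
  $s\in F_n$. The components of $\xi_n$ and $\zeta_n$ in either copy of
  $K_n$ in $K_{n+1}$ are $\xi_n/\sqrt2$ and $\zeta_n/\sqrt2$. Since $j$
  is good, both $\norm{(I-Q_0)\xi_n}$ and $\norm{Q_0\zeta_n}$ are at
  most $\sqrt2(2\delta+\varepsilon_n)\le5\delta$. By~\eqref{e:proj},
  the corresponding projection $Q=P_s$ or $Q=\overline{P_s}$ satisfies
  \[
    \norm{(I-Q)\xi}\le8\delta\quad\text{and}\quad\norm{Q\zeta}\le8\delta.
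  \]
  Since $\delta$ was arbitrary and $\mathcal P$ is strongly compact,
  the lemma follows.
\end{proof}

Now let $M$ be a non-trivial invariant subspace of $T_\C$. The set
$U=\bigcup_{s<1}M_s$ is a linear manifold, and
$U\cap\overline U=\{0\}$ by (ii). Applying Lemma~\ref{l:pairs} with a
fixed unit vector $\zeta\perp M$, we see that
$M\subseteq U\cup\overline U$. A vector space is not the union of two
proper linear submanifolds. So, replacing $M$ by $\overline M$ if
necessary, we may assume that $M\subseteq U$.

For a unit vector $\xi\in M$ let $s_\xi$ be the least $s\in C$ with
$\xi\in M_s$; it exists by the continuity of $P_s$. Let $\zeta\perp M$
be any unit vector. The projection $Q$ of Lemma~\ref{l:pairs} is
different from $I$, and its range is not contained in $\overline U$.
Hence $Q=P_s$ with $s\ge s_\xi$, and $\zeta\perp M_{s_\xi}$. This shows
that $M_{s_\xi}\subseteq M$. Therefore $M$ is the union of the subspaces
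$M_{s_\xi}$. As $M$ is closed, continuity gives $M=M_s$ with
$s=\sup_\xi s_\xi$. We have proved (i).

If $X\subseteq H$ is invariant under $T$, then $X_\C$ is invariant under
$T_\C$ and coincides with its conjugate. By (i) and (ii) it is $\{0\}$
or $H_\C$. Thus $T$ is transitive.

\section{Closed operators commuting with $T$}
\label{s:graphs}

Let $s\in C$ and $0<s<1$. By (ii), $M_s$ contains no non-zero purely
imaginary vector. Hence, as in~\cite{AAST},
\[
  M_s=\{x+iSx:x\in\Omega\}
\]
for a closed operator $S$ with domain $\Omega\subseteq H$. The
invariance of $M_s$ under $T_\C$ means that $T\Omega\subseteq\Omega$ and
$ST=TS$ on $\Omega$; in particular, $\Omega$ is dense. The equality
$iM_s=M_s$ means that $S\Omega=\Omega$ and $S^2=-I$ on $\Omega$.

By~\eqref{e:sep} there is $r\in F_\infty$ with $0<r\le s$. For large $n$,
property (e) gives a unit vector $y_n\in K_{n+1}(r)^+$ whose real part
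has norm at most $\varepsilon_n$. By~\eqref{e:proj} we have
$\norm{P_ry_n-y_n}\to0$. Thus the vectors $P_ry_n$ lie in $M_s$, their
norms tend to one, and their real parts tend to zero. It follows that
$S$ is unbounded. This proves (iii) and completes the proof of
Theorem~\ref{t:main}.

When $T_\C$ has no minimal non-zero invariant subspace, $S$ cannot even
be written as a quotient $BA^{-1}$ of two operators from the commutant
of $T$.

\begin{proposition}
  Suppose that $0$ is not an isolated point of $C$. If an operator $A$
  on $H$ commutes with $T$ and maps $H$ into $\Omega$, then $A=0$.
\end{proposition}

\begin{proof}
  By the closed graph theorem $SA$ is bounded. The operator $R=A+iSA$
  on $H_\C$ commutes with $T_\C$, and its range lies in $M_s$.

  We first check that $R$ leaves every invariant subspace $M$ of $T_\C$
  invariant, by an argument of R.~G.~Douglas and C.~Pearcy~\cite{DP}.
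  For small $\lambda$ the subspace $(I+\lambda R)M$ is invariant under
  $T_\C$, and the orthogonal projection onto it depends continuously on
  $\lambda$ in norm. Distinct comparable projections are at distance
  one, so a ball of radius $1/3$ contains at most two elements of
  $\mathcal P$. Hence $(I+\lambda R)M=M$ for small $\lambda$, and
  $RM\subseteq M$.

  Let $r\in C$ and $0<r<1$. Then $RM_r\subseteq M_r$ and
  $R\overline{M_r}\subseteq M_s\cap\overline{M_r}=\{0\}$. The closure of
  $M_r+\overline{M_r}$ is invariant under $T_\C$, so it equals $H_\C$ by
  (i) and (ii). Therefore the range of $R$ lies in $M_r$. Letting
  $r\to0$, we get $R=0$. Since $Ax$ is the real part of $Rx$ for
  $x\in H$, we conclude that $A=0$.
\end{proof}

Finally, we note that Theorem~\ref{t:main} covers all conceivable order
types. If $(e_k)_{k\ge1}$ is an orthonormal basis of $H_\C$, then the map
$M\mapsto\sum_k2^{-k}\norm{P_Me_k}^2$, where $P_M$ is the orthogonal
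projection onto $M$, is an order isomorphism of any maximal chain of
invariant subspaces of an operator onto a closed subset of $[0,1]$
containing $0$ and $1$.

\begin{thebibliography}{AAST}

\bibitem[AAST]{AAST}
Y.~A.~Abramovich, C.~D.~Aliprantis, G.~Sirotkin, and V.~G.~Troitsky,
\emph{Some open problems and conjectures associated with the invariant
subspace problem}, Positivity \textbf{9} (2005), 273--286.

\bibitem[B]{B}
C.~Badea, \emph{Quasinilpotent and quasidiagonal operators without
invariant subspaces on real and complex Hilbert spaces}, preprint, 2026,
arXiv:2612.11974.

\bibitem[Cl]{Cl}
Claude (Anthropic), \emph{A counterexample to the invariant subspace
problem on $\ell^2$}, preprint, 2026, Hexagon 2612.00240.

\bibitem[DP]{DP}
R.~G.~Douglas and C.~Pearcy, \emph{On a topology for invariant
subspaces}, J. Funct. Anal. \textbf{2} (1968), 323--341.

\bibitem[E]{E}
P.~Enflo, \emph{On the invariant subspace problem for Banach spaces},
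Acta Math. \textbf{158} (1987), 213--313.

\bibitem[R]{R}
C.~J.~Read, \emph{A solution to the invariant subspace problem on the
space $\ell_1$}, Bull. London Math. Soc. \textbf{17} (1985), 305--317.

\bibitem[Tao]{Tao}
T.~Tao, \emph{A motivated explanation of the negative solution to the
invariant subspace problem}, preprint, 2026, arXiv:2612.21477.

\end{thebibliography}

\end{document}
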